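\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
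\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\demend}{\hfill$\square$\medskip}

\begin{document}
\title{Large deviations for the periodogram of a stationary Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\[\hbox{{\bf Abstract}}\]
We prove the large deviation principle for the periodogram of a real stationary Gaussian sequence with any bounded spectral density, and of a vector-valued one with any continuous spectral density. Long memory is allowed after weighting. The rate function is the Itakura-Saito divergence, corrected by two profiles located at the ends of the sample. It is always convex for real sequences, but not for vector-valued ones, and the principle can fail outside our assumptions. We deduce the large deviations of the sample autocovariances and of the Yule-Walker estimator of any order.
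\vspace{2ex}\newline
{\bf A.M.S. Classification:} 60F10, 60G15, 62M15, 47B35
\newline
{\bf Key words:} Large deviations, Periodogram, Toeplitz forms, Yule-Walker estimator

\section{Introduction.}

Most second-order statistics of a time series are functions of its periodogram. The fluctuations and the moderate deviations of the periodogram are well understood, see \cite{DGW} and the references therein. For dependent observations, however, its large deviations have essentially been obtained for one linear functional at a time. The aim of this paper is to obtain them for the whole periodogram.

Let $m$ be the uniform probability on $\T=\R/2\pi\Z$ and write $z=e^{i\omega}$. Consider a centered stationary Gaussian sequence $(X_k)$ in $\R^d$ with spectral density $f$, so that $\E[X_kX_0^t]=\int z^{-k}f\,dm$. Its periodogram and its sample autocovariances are
\[
\cI_n=\frac1n\Bigl(\sum_{k=0}^{n-1}X_kz^k\Bigr)\Bigl(\sum_{k=0}^{n-1}X_kz^k\Bigr)^*,
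\qquad
\wh\gamma_n(k)=\int z^{-k}\cI_n\,dm=\frac1n\sum_{j=0}^{n-1-k}X_{j+k}X_j^t .
\]
A sequence $(Z_n)$ satisfies a Large Deviation Principle (LDP) with the lower semicontinuous rate function $I$ if, for every Borel set $B$,
\[
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac1n\log\p(Z_n\in B)\le\limsup_{n\to\infty}\frac1n\log\p(Z_n\in B)\le-\inf_{\overline B}I .
\]
The rate function is called good when it has compact level sets \cite{DZ}.

The process-level LDP of Donsker and Varadhan \cite{DV} does not apply to $\cI_n$, since quadratic functionals are unbounded. For $d=1$, Bryc and Dembo \cite{BD} proved an LDP for $\wh\gamma_n(0)$, and one for the vector $(\wh\gamma_n(0),\ldots,\wh\gamma_n(p))$ when the $X_k$ are independent. They observed that their argument does not extend to the autoregressive process of order one. Bercu, Gamboa and Rouault \cite{BGR} treated a single form $\int g\,\cI_n\,dm$, with $f$ and $g$ bounded, under an assumption on the extreme eigenvalues of a product of Toeplitz matrices, see also \cite{BGL}, \cite{GRZ}. Bercu, Bony and Bruneau \cite{BBB} removed this assumption when $f$ and $g$ are both continuous. Zamparo and Semeraro \cite{ZS} dealt with a single form of a multivariate Gauss-Markov chain. For several forms, Boucheron and Gassiat \cite{BG} obtained an upper bound in autoregressive models. Karling, Lopes and Lopes \cite{KLL} considered the pair $(\wh\gamma_n(0),\wh\gamma_n(1))$ for the autoregressive process of order one, see Remark \ref{remKLL}. To our knowledge, the joint LDP has remained open since \cite{BD}. The limiting cumulant generating function is not steep, and the forms cannot be diagonalized simultaneously.

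Our starting point is the method of Bercu, Coutin and Savy \cite{BCS} for the fractional Ornstein-Uhlenbeck process. They split the cumulant generating function into a main term and boundary terms, the latter being responsible for the loss of steepness. They then use a time varying change of probability, a device that goes back to \cite{BD}. We carry out both steps in infinite dimension, by making the driving noise near the two ends of the sample part of the random variable. For the Ornstein-Uhlenbeck process, Bercu and Richou \cite{BRi} added the terminal value with a similar purpose.

Throughout, vector and matrix valued functions on $\T$ have real Fourier coefficients. We identify $y\in\ell^2=\ell^2(\Z,\R^d)$ with the function $\sum y_kz^k$, so that bounded functions act on $\ell^2$ by multiplication. Let $S$ be the multiplication by $z$. Let $P$, $P_n$ and $\Pi_L$ be the projections on the coordinates $k\ge0$, $0\le k<n$ and $|k|\le L$. For $n>2L$, set $\Pi_{n,L}=\Pi_L+S^n\Pi_LS^{-n}$. If $h=f^{1/2}$, we may assume that $X_k=\sum_jh_{k-j}\xi_j$, where the $\xi_j$ are independent standard Gaussian vectors of $\R^d$.

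In order to include long memory, we fix a weight. This is a scalar function $q=\sum q_kz^k\ge0$ with $\sum(1+|k|)^{1/2}|q_k|<\infty$. The main case is $q=1$. We set
\[
\mu_n=q^2\,\cI_n\,dm,\qquad \psi=qh .
\]
The space $\cG$ of test functions is either the space $\cC$ of continuous Hermitian matrix functions or the space $\cB$ of bounded measurable ones. We view $\mu_n$ as the element $g\mapsto\mu_n(g)=\int\tr(g\,d\mu_n)$ of the dual space $\cG^*$, endowed with the weak-$*$ topology. For $\cG=\cC$, this is the weak convergence of matrix measures. Our only assumption is the following.

\medskip\noindent
{\bf (H)} {\it The function $\psi$ is bounded, and at least one of two conditions holds:

{\bf (H1)} $\psi$ is continuous; \qquad {\bf (H2)} $d=1$ and $\cG=\cC$.}

\medskip\noindent
For $u\in\ell^2$, let $[u]$ be the measure $uu^*dm$, so that $[u](g)=\la gu,u\ra$. The two ends of the sample are described by the operators
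\[
E_+y=qP(hy),\qquad E_-y=q(1-P)(hy),
\]
which are bounded on $\ell^2$ by Lemma \ref{lemop} below. For $y,y'\in\ell^2$, let $s_n=y+S^ny'$ and
\[
\cL_{n,L}(g,y,y')=\frac1n\log\E\Bigl[\exp\Bigl(n\mu_n(g)-L\,\|\Pi_{n,L}(\xi-\sqrt n\,s_n)\|^2\Bigr)\Bigr].
\]
This is the normalized cumulant generating function of $\mu_n$ when the noise is pinned to the profile $\sqrt n\,y$ near time $0$ and to $\sqrt n\,y'$ near time $n$. All our results rest on its decomposition.

\begin{lem}\label{mainlem}
Assume {\rm (H)} and let
\[
\cD=\Bigl\{g\in\cG\ :\ \esssup\lambda_{\max}(2\psi g\psi)<1\Bigr\}.
\]
For all $g\in\cD$ and $y,y'\in\ell^2$,
\begin{equation}\label{deco}
\cL_{n,L}(g,y,y')=\Lambda(g)+\cH(g,y,y')+\cR_{n,L},
\end{equation}
where $\lim_{L\to\infty}\limsup_{n\to\infty}|\cR_{n,L}|=0$ and
\begin{align*}
\Lambda(g)&=-\frac12\int\log\det(I_d-2\psi g\psi)\,dm,\\
\cH(g,y,y')&=[E_+y](g)+[E_-y'](g)-\frac12\|y\|^2-\frac12\|y'\|^2 .
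\end{align*}
\end{lem}

\noindent{\bf Proof.} See Appendix A.\demend

\begin{rem}
Without pinning, the convergence to $\Lambda(g)$ holds in general only on a part of $\cD$, which is cut out by boundary terms as in Lemma 1 of \cite{BCS}. Pinning restores the whole domain $\cD$ and makes the boundary term affine in $g$.
\end{rem}

\section{The periodogram.}

Denote by $J$ the Fenchel-Legendre transform of $\Lambda$,
\[
J(\nu)=\sup_{g\in\cD}\bigl\{\nu(g)-\Lambda(g)\bigr\},\qquad\nu\in\cG^*,
\]
and endow $(\R^d)^\Z$ with the product topology. Our main result is the following.

\begin{theo}\label{thmain}
Assume {\rm (H)}. The sequence $Z_n=(\mu_n,\xi/\sqrt n,S^{-n}\xi/\sqrt n)$ satisfies an LDP in $\cG^*\times(\R^d)^\Z\times(\R^d)^\Z$. Its good rate function is
\[
\cJ(\mu,y,y')=J\bigl(\mu-[E_+y]-[E_-y']\bigr)+\frac12\|y\|^2+\frac12\|y'\|^2
\]
if $y,y'\in\ell^2$, and $+\infty$ otherwise. Consequently, $(\mu_n)$ satisfies an LDP in $\cG^*$ with good rate function
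\begin{equation}\label{rate}
I(\mu)=\min_{y,y'\in\ell^2}\cJ(\mu,y,y').
\end{equation}
\end{theo}

\begin{rem}
Take $q=1$. By contraction, every finite family of forms $\int\tr(g_j\cI_n)\,dm$ satisfies a joint LDP in two situations. In the first, $d=1$, $f$ is bounded and the $g_j$ are continuous. In the second, $d$ is arbitrary, $f$ is continuous and the $g_j$ are bounded. The density may vanish or be singular as a matrix, and no Szeg\H{o} condition is required. Each situation goes beyond \cite{BBB} even for one real form. A rate function made of a bulk part and an outlier part was found by Ma\"ida, Najim and P\'ech\'e \cite{MNP} for weighted sums of independent variables.
\end{rem}

\begin{rem}
If $f$ is unbounded, the largest eigenvalue of the covariance matrix of the sample tends to infinity. Then $\cI_n\,dm$ is not exponentially tight, so a weight is needed. For the fractional Gaussian noise with any Hurst index, {\rm (H1)} holds with $q=|1-z|$. This gives the joint LDP for all bounded test functions that are $O(\omega^2)$ at the origin, for instance for the differences $\wh\gamma_n(0)-\wh\gamma_n(k)$.
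\end{rem}

For a regular density, the rate function takes a more concrete form. Let $\nu^{ac}$ be the density of the absolutely continuous part of a measure $\nu$. Let $T_+(f)$ and $T_-(f)$ be the compressions of $f$ to $\ell^2_+=P\ell^2$ and to $\ell^2_-=(1-P)\ell^2$.

\begin{prop}\label{propexp}
Let $q=1$, $\cG=\cC$, and let $f$ be continuous and invertible.
\newline
a) The function $J$ is infinite outside the positive measures. For $\nu\ge0$, it is the Itakura-Saito divergence
\[
J(\nu)=\frac12\Bigl(\nu(f^{-1})-d-\int\log\det(f^{-1}\nu^{ac})\,dm\Bigr).
\]
Moreover,
\[
I(\mu)=\min_{u\in\ell^2_+,\,v\in\ell^2_-}\Bigl\{J(\mu-[u]-[v])+\frac12\la T_+(f)^{-1}u,u\ra+\frac12\la T_-(f)^{-1}v,v\ra\Bigr\}.
\]
b) Suppose that $f=|a|^{-2}I_d$, where $a$ is a real polynomial with $a(0)=1$ and no zero in the closed unit disk. Then, for $\mu\ge0$,
\begin{multline}\label{rateAR}
2I(\mu)=\mu(|a|^2I_d)-d\\
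-\max\Bigl\{\int\log\det(\mu^{ac}-uu^*-vv^*)\,dm+\|(1-P)\bar au\|^2+\|Pav\|^2\Bigr\},
\end{multline}
where the maximum is over $u\in\ell_+^2$ and $v\in\ell_-^2$ with $uu^*+vv^*\le\mu^{ac}$.
\end{prop}

Formula \eqref{rate} gives no reason for $I$ to be convex. For real sequences, it nevertheless always is.

\begin{theo}\label{thconv}
Assume {\rm (H)} and $d=1$. Then $I$ is convex and
\[
I(\mu)=\sup_{g\in\Delta}\bigl\{\mu(g)-\Lambda(g)\bigr\},\qquad
\Delta=\bigl\{g\in\cD\ :\ 2E_+^*gE_+\le1\bigr\}.
\]
For $g_1,\ldots,g_k\in\cG$, the rate function of $(\mu_n(g_1),\ldots,\mu_n(g_k))$ is
\begin{equation}\label{ratefin}
x\longmapsto\sup\Bigl\{\sum t_jx_j-\Lambda\Bigl(\sum t_jg_j\Bigr)\ :\ t\in\R^k,\ \sum t_jg_j\in\Delta\Bigr\}.
\end{equation}
Finally, if $f$ is bounded, the minimum in \eqref{rate} is attained with $y'=0$.
\end{theo}

\begin{rem}
For $q=1$, we have $E_+E_+^*=T_+(f)$. The constraint in $\Delta$ then says that the spectrum of $T_+(f)T_+(g)$ lies below $1/2$. With $k=1$ and $f,g$ continuous, we recover the LDP of \cite{BBB}.
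\end{rem}

Convexity is lost as soon as $d\ge2$. Hence no argument of G\"artner-Ellis type applied to $\mu_n$ alone can give Theorem \ref{thmain}.

\begin{theo}\label{thnonconv}
Let $d\ge2$, $q=1$, $\cG=\cC$ and $f=|1-\theta z|^{-2}I_d$ with $0<|\theta|<1$. Then $I$ is not convex.
\end{theo}

The last result of this section shows that boundedness of $\psi$ is not enough. In (H2), neither $\cG=\cC$ nor $d=1$ can be dropped. In particular, some assumption is unavoidable in the setting of \cite{BGR}.

\begin{theo}\label{thfail}
a) There are a real spectral density $f$, bounded and bounded away from zero, and an indicator function $g$ such that $\int g\,\cI_n\,dm$ satisfies no LDP.
\newline
b) There are two independent real centered stationary Gaussian sequences $(X_k)$ and $(X'_k)$, with spectral densities bounded and bounded away from zero, such that $n^{-1}\sum_{k=0}^{n-1}X_kX'_k$ satisfies no LDP.
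\end{theo}

\noindent{\bf Proof.} Theorems \ref{thmain} and \ref{thconv} and Proposition \ref{propexp} are proved in Section \ref{secproofs}. Theorems \ref{thnonconv} and \ref{thfail} are proved in Appendix B.\demend

\section{The autocovariances and the Yule-Walker estimator.}

In this section, $d=1$, $q=1$, $\cG=\cC$, and $p\ge1$ is fixed. Let $\cP$ be the set of real polynomials $c$ of degree at most $p$ with $c(0)>0$ and no zero in the closed unit disk. Let $\cP_1=\{c\in\cP:c(0)=1\}$. For $x=(x_0,\ldots,x_p)$, set $\Gamma_p(x)=(x_{|j-k|})_{0\le j,k\le p}$.

We recall some classical facts on linear prediction \cite{GS}. Suppose that $\Gamma_p(x)$ is positive definite, and let $\mu\ge0$ have Fourier coefficients $x_0,\ldots,x_p$. Among the real polynomials $b$ of degree at most $p$ with $b(0)=1$, the integral $\int|b|^2d\mu$ has a unique minimizer $b_x$. It belongs to $\cP_1$, and the minimum is
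\[
\sigma_p(x)=\det\Gamma_p(x)/\det\Gamma_{p-1}(x).
\]
Moreover, $b_x=b$ and $\sigma_p(x)=\sigma$ if and only if $x_0,\ldots,x_p$ are the Fourier coefficients of $\sigma|b|^{-2}$. The Yule-Walker estimator $\wh a_n$ is the polynomial $b_x$ at the point $x=(\wh\gamma_n(0),\ldots,\wh\gamma_n(p))$.

\begin{prop}\label{propcov}
Let $f$ be bounded and not almost everywhere zero. The vector $(\wh\gamma_n(0),\ldots,\wh\gamma_n(p))$ satisfies an LDP whose good rate function $I_p$ is given by \eqref{ratefin} with $g_j=\cos(j\omega)$, $0\le j\le p$. It is infinite unless $\Gamma_p(x)$ is positive definite. The estimator $\wh a_n$ satisfies an LDP in $\cP_1$ with good rate function
\[
I_{YW}(b)=\inf\{I_p(x):b_x=b\}.
\]
\end{prop}

For the process that served as an obstruction in \cite{BD}, the rate function is elementary for every number of lags.

\begin{theo}\label{thar1}
Let $f=|1-\theta z|^{-2}$ with $|\theta|<1$. If $\Gamma_p(x)$ is positive definite, then
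\[
I_p(x)=\frac12\Bigl((1+\theta^2)x_0-2\theta x_1-1-\phi_\theta(\sigma_p(x))\Bigr),
\]
where
\[
\phi_\theta(\sigma)=\left\{\begin{array}{ll}
\log\sigma&\mbox{if }\ \theta^2\sigma\le1,\vspace{1ex}\\
\theta^2\sigma-1-\log\theta^2&\mbox{if }\ \theta^2\sigma>1.
\end{array}\right.
\]
\end{theo}

\begin{rem}\label{remKLL}
For $p=1$, Proposition 2.1 of the arXiv version of \cite{KLL} states this formula with $\log$ in place of $\phi_\theta$. It therefore needs a correction where $\theta^2(x_0^2-x_1^2)>x_0$. For example, a large $x_0$ with $x_1=0$ is produced by one large observation at an end of the sample. This costs about $x_0/2$, rather than $(1+\theta^2)x_0/2$.
\end{rem}

We now turn to the autoregressive process of order $p$, with spectral density proportional to $|a|^{-2}$, where $a\in\cP_1$. For $c\in\cP$, let $\sH(c)$ be the $p\times p$ Hankel matrix whose entry $(j,k)$, for $0\le j,k<p$, is the Fourier coefficient of index $-1-j-k$ of $\bar a/c$. Below, functions carry the norm of $L^2(m)$ and matrices the operator norm.

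\begin{theo}\label{thyw}
For all $b\in\cP_1$,
\[
I_{YW}(b)=\sup\Bigl\{\log c(0)\ :\ c\in\cP,\ \|c/b\|\le\|a/b\|,\ \|\sH(c)\|\le1\Bigr\}.
\]
In particular, $I_{YW}(b)\le\log\|a/b\|$, with equality if and only if $\|\sH(b)\|\le\|a/b\|$.
\end{theo}

\begin{rem}
For $p=1$ and $a=1-\theta z$, we have $\|\sH(b)\|=|\theta|<1\le\|a/b\|$. We thus recover the rate function of \cite{BGR},
\[
I_{YW}(1-tz)=\frac12\log\frac{1+\theta^2-2\theta t}{1-t^2}.
\]
Its natural extension $\log\|a/b\|$ is already false for $p=2$. Indeed, for $a=(1-\theta z)^2$ and $b=1-\theta z$,
\[
\|a/b\|=\sqrt{1+\theta^2},\qquad
\sH(b)=\begin{pmatrix}\theta^3-2\theta&\theta^2\\ \theta^2&0\end{pmatrix},
\]
and $\|\sH(b)\|$ tends to $(1+\sqrt5)/2>\sqrt2$ as $\theta$ tends to $1$.
\end{rem}

\noindent{\bf Proof.} The three results are proved in Section \ref{secproofs}.\demend

\section{Proofs of the main results.}\label{secproofs}

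\subsection{Proof of Theorem \ref{thmain}.}

For a point $x=(\mu,y,y')$, let
\[
r_1(x)=\sup_{O}\Bigl(-\limsup_{n}\frac1n\log\p(Z_n\in O)\Bigr),\qquad
r_2(x)=\sup_{O}\Bigl(-\liminf_{n}\frac1n\log\p(Z_n\in O)\Bigr),
\]
where $O$ runs over the open neighborhoods of $x$. Obviously $r_1\le r_2$, and we show that $\cJ\le r_1$ and $r_2\le\cJ$. By Theorem 4.1.11 of \cite{DZ}, this gives the weak LDP with rate function $\cJ$, including its lower semicontinuity. Exponential tightness then gives the full LDP with a good rate function, by Lemma 1.2.18 of \cite{DZ}. Finally, \eqref{rate} follows by contraction.

\medskip\noindent{\it Upper bound.}
We have
\[
\limsup_{n}\frac1n\log\p\bigl(\|\Pi_L(\xi/\sqrt n-y)\|<1\bigr)\le-\frac12\bigl(\|\Pi_Ly\|-1\bigr)_+^2 .
\]
Hence $r_1(x)=+\infty$ if $y\notin\ell^2$, and likewise if $y'\notin\ell^2$. Suppose now that $y,y'\in\ell^2$, and fix $g\in\cD$, $L\ge1$ and $\delta>0$. Let $O$ be the set of points $(\tilde\mu,\tilde y,\tilde y')$ such that
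\[
|\tilde\mu(g)-\mu(g)|<\delta,\qquad L\|\Pi_L(\tilde y-y)\|^2+L\|\Pi_L(\tilde y'-y')\|^2<\delta .
\]
Both $\Pi_LS^ny'$ and $\Pi_LS^{-n}y$ tend to zero. For $n$ large, $Z_n\in O$ therefore implies $L\|\Pi_{n,L}(\xi-\sqrt ns_n)\|^2\le2n\delta$. Markov's inequality gives
\[
\frac1n\log\p(Z_n\in O)\le3\delta-\mu(g)+\cL_{n,L}(g,y,y').
\]
Let $n\to\infty$, then $\delta\to0$ and $L\to\infty$. Lemma \ref{mainlem} yields $r_1(x)\ge\mu(g)-\Lambda(g)-\cH(g,y,y')$. The supremum of the right-hand side over $g\in\cD$ is $\cJ(x)$.

\medskip\noindent{\it Lower bound.}
Let $\cA$ be the set of $\beta\in\cB$ that are bounded below by a positive multiple of $I_d$. For $\beta\in\cA$, set
\begin{equation}\label{defE}
\nu_\beta=\psi\beta\psi\,dm,\qquad\cE(\beta)=\frac12\int\tr(\beta-I_d-\log\beta)\,dm .
\end{equation}
Suppose that $\cJ(x)<\infty$, and let $\nu=\mu-[E_+y]-[E_-y']$. Fix an open neighborhood $O$ of $x$ and $\delta>0$. By Lemma \ref{lemJ} in Appendix C, there is $\beta\in\cA$ such that $\cE(\beta)\le J(\nu)+\delta$ and
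\[
x_\beta=(\nu_\beta+[E_+y]+[E_-y'],\,y,\,y')\in O .
\]
We make a time varying change of probability. Let $\zeta$ be a standard white noise, and let $\Q_n$ be the probability under which $\xi$ has the law of
\[
R_n\zeta+\sqrt n\,s_n,\qquad R_n=1+P_n(\beta^{1/2}-I_d)P_n .
\]
Its relative entropy is $\Ent(\Q_n|\p)=\frac12\tr(R_n^2-1-2\log R_n)+\frac n2\|s_n\|^2$. Hence, by Lemma \ref{lemszego},
\[
\lim_{n\to\infty}\frac1n\Ent(\Q_n|\p)=\cE(\beta)+\frac12\|y\|^2+\frac12\|y'\|^2\le\cJ(x)+\delta .
\]

Under $\Q_n$, each coordinate of $\xi/\sqrt n$ and of $S^{-n}\xi/\sqrt n$ converges in probability to the corresponding coordinate of $y$ and of $y'$. Let $g\in\cG$, and let $A_n$ be the operator defined in \eqref{defA}. Then $\mu_n(g)$ has the law of
\[
\frac1n\la R_nA_nR_n\zeta,\zeta\ra+\frac2{\sqrt n}\la R_nA_ns_n,\zeta\ra+\la A_ns_n,s_n\ra .
\]
The operators are uniformly bounded and $A_n$ has rank at most $nd$, so the first two terms have variance $O(1/n)$. By Lemma \ref{lemszego}, the mean of the first term tends to $\int\tr(\beta^{1/2}\psi g\psi\beta^{1/2})\,dm=\nu_\beta(g)$. The second term is centered. By \eqref{limAs}, the third tends to $[E_+y](g)+[E_-y'](g)$.

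A basic neighborhood of $x_\beta$ involves finitely many test functions and coordinates. Consequently, $\Q_n(Z_n\in O)\to1$. The entropy inequality
\[
\Q_n(Z_n\in O)\log\p(Z_n\in O)\ge-\Ent(\Q_n|\p)-\log2
\]
then gives $\liminf n^{-1}\log\p(Z_n\in O)\ge-\cJ(x)-\delta$. Therefore $r_2(x)\le\cJ(x)$.

\medskip\noindent{\it Exponential tightness.}
The functional $\mu_n$ is positive, so its norm is $\mu_n(I_d)=\|B_n\xi\|^2/n$, with $B_n$ as in Appendix A. This operator has rank at most $nd$ and norm at most some constant $C$. Hence $\E[\exp(n\mu_n(I_d)/4C^2)]\le2^{nd/2}$, and closed balls of $\cG^*$ are compact. Next, the set of sequences with $|y_k|^2\le M(1+|k|)$ for all $k$ is compact. A union bound shows that each of $\xi/\sqrt n$ and $S^{-n}\xi/\sqrt n$ leaves it with probability $O(e^{-nM/4})$.\demend

\subsection{Proof of Proposition \ref{propexp}.}

By Lemma \ref{lemJ}, $J$ is infinite outside the positive measures. Let $\nu\ge0$. As $g$ runs over $\cD$, the function $k=f^{-1}-2g$ runs over the continuous positive definite functions, and
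\[
2\bigl(\nu(g)-\Lambda(g)\bigr)=\nu(f^{-1})+\int\log\det f\,dm+\Bigl(\int\log\det k\,dm-\nu(k)\Bigr).
\]
The last bracket is at most $-d-\int\log\det\nu^{ac}\,dm$, by pointwise maximization.

Conversely, let $k=\ve I_d$ on a symmetric null set carrying the singular part of $\nu$, and $k=(\nu^{ac}+\ve I_d)^{-1}+\ve I_d$ elsewhere. For this $k$, the bracket is at least
\[
-d-\int\log\det(\nu^{ac}+\ve I_d)\,dm-\ve\nu(I_d).
\]
By Lusin's theorem, $k$ is the limit, almost everywhere for $m+\tr\nu$, of continuous functions with eigenvalues in $[\ve,\ve+1/\ve]$. Dominated convergence, followed by monotone convergence as $\ve\to0$, gives the formula for $J$.

Since $E_\pm E_\pm^*=T_\pm(f)$ is invertible on $\ell^2_\pm$, the least value of $\|y\|^2$ subject to $E_\pm y=u$ is $\la T_\pm(f)^{-1}u,u\ra$. This proves a).

If $f=|a|^{-2}I_d$, then $T_+(f)=T_+(1/\bar a)T_+(1/a)$, whose inverse is $T_+(a)T_+(\bar a)$. Thus
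\begin{equation}\label{invT}
\la T_+(f)^{-1}u,u\ra=\|P\bar au\|^2=\|au\|^2-\|(1-P)\bar au\|^2 .
\end{equation}
In the same way, $\la T_-(f)^{-1}v,v\ra=\|av\|^2-\|Pav\|^2$. As $\int\log|a|\,dm=0$, part b) follows.\demend

\subsection{Proof of Theorem \ref{thconv}.}

Let $\ell_0=\{y\in\ell^2:hy\in L^2(m)\}$. This space contains the finitely supported sequences, and it equals $\ell^2$ if $f$ is bounded. Define
\[
I_1(\mu)=\inf_{y\in\ell_0}\Bigl\{J(\mu-[E_+y])+\frac12\|y\|^2\Bigr\}\ge I(\mu).
\]
By Lemma \ref{lemouter} in Appendix C, for $y_1,y_2\in\ell_0$ there is $y\in\ell_0$ with
\begin{equation}\label{merge}
[E_+y]=[E_+y_1]+[E_+y_2],\qquad\|y\|^2\le\|y_1\|^2+\|y_2\|^2 .
\end{equation}
Applied to $\sqrt t\,y_1$ and $\sqrt{1-t}\,y_2$, and combined with the convexity of $J$, this shows that $I_1$ is convex.

The reflection $(\check y)_k=y_{-1-k}$ commutes with the even functions $h$ and $q$. It exchanges $P$ and $1-P$, and it preserves the modulus on $\T$. Hence $[E_-y']=[E_+\check y']$. By \eqref{merge}, for all $\nu$ and all $y,y'\in\ell_0$,
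\[
I_1(\nu+[E_+y]+[E_-y'])\le J(\nu)+\frac12\|y\|^2+\frac12\|y'\|^2 .
\]
Moreover, $\ell_0$ is dense in $\ell^2$, the maps $y\mapsto[E_\pm y]$ are continuous for the norms, and $I$ is lower semicontinuous. It follows that $I$ is the lower semicontinuous envelope of $I_1$. In particular, $I$ is convex. If $f$ is bounded, \eqref{merge} applied to a minimizing pair gives a minimizer with $y'=0$.

Write $F^\star$ for the Fenchel-Legendre transform of a function $F$. Then
\[
I^\star(g)=I_1^\star(g)=J^\star(g)+\sup_{y\in\ell_0}\Bigl\{\la gE_+y,E_+y\ra-\frac12\|y\|^2\Bigr\}.
\]
The supremum is zero if $2E_+^*gE_+\le1$, and infinite otherwise. By Lemma \ref{lemJ}, $I^\star=\Lambda$ on $\Delta$. By the same lemma, if $I^\star(g)<\infty$ and $0<t<1$, then $tg\in\Delta$ and
\[
\mu(tg)-\Lambda(tg)\ge t\bigl(\mu(g)-I^\star(g)\bigr).
\]
The supremum in the identity $I=I^{\star\star}$ can therefore be restricted to $\Delta$.

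Finally, the rate function of $(\mu_n(g_j))$ is obtained by contraction through a linear map. It is thus convex and good, and its transform is $t\mapsto I^\star(\sum t_jg_j)$. The same argument gives \eqref{ratefin}.\demend

\subsection{Proofs of Proposition \ref{propcov} and Theorem \ref{thar1}.}

The LDP for the autocovariances is a case of Theorem \ref{thconv}. If $\Gamma_p(x)$ is not positive definite, there is a nonzero real polynomial $b=\sum_{j=0}^p b_jz^j$ with $\sum b_jb_kx_{|j-k|}\le0$. Taking $g=-t|b|^2\in\Delta$ with $t>0$, we get
\[
I_p(x)\ge\frac12\int\log(1+2t|b|^2f)\,dm ,
\]
which tends to infinity with $t$. The open set where $\Gamma_p$ is positive definite thus contains the domain of $I_p$. It also contains the vector of sample autocovariances almost surely. The LDP therefore holds in this set, on which $x\mapsto b_x$ is continuous. Proposition \ref{propcov} follows by contraction.

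Now let $a=1-\theta z$. For $\mu\ge0$, set $\sigma(\mu)=\exp\int\log\mu^{ac}\,dm$. By Theorem \ref{thconv}, we may take $v=0$ in \eqref{rateAR}. The quantity to be maximized is then
\[
\log\sigma(\mu-[u])+\theta^2u_0^2 .
\]
Jensen's inequality for analytic functions gives $u_0^2\le\sigma([u])$. The geometric mean is superadditive, so $\sigma(\mu-[u])+\sigma([u])\le\sigma(\mu)$. If $\sigma(\mu)>0$ and $0<t<\sigma(\mu)$, both are equalities for the outer function $u$ with $|u|^2=t\mu^{ac}/\sigma(\mu)$, and then $u_0^2=t$. The maximum is therefore
\[
\max_{0\le t\le\sigma(\mu)}\bigl\{\log(\sigma(\mu)-t)+\theta^2t\bigr\}=\phi_\theta(\sigma(\mu)).
\]
If $\mu$ has Fourier coefficients $x_0,\ldots,x_p$, then $\mu(|a|^2)=(1+\theta^2)x_0-2\theta x_1$. In addition,
\[
\sigma(\mu)=\sigma(|b_x|^2\mu)\le\int|b_x|^2d\mu=\sigma_p(x),
\]
with equality for $\mu=\sigma_p(x)|b_x|^{-2}dm$. Since $\phi_\theta$ is increasing, Theorem \ref{thar1} follows.\demend

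\subsection{Proof of Theorem \ref{thyw}.}

The estimator is scale invariant, so we take $f=|a|^{-2}$. By the Fej\'er-Riesz theorem, the even trigonometric polynomials of degree at most $p$ in $\cD$ are the functions $g=(|a|^2-|c|^2)/2$ with $c\in\cP$. For such a function, $\Lambda(g)=-\log c(0)$.

The condition $g\in\Delta$ means that $2\la gu,u\ra\le\la T_+(f)^{-1}u,u\ra$ on $\ell^2_+$. By \eqref{invT}, it reads
\begin{equation}\label{hankel}
\|(1-P)\bar au\|^2\le\la|c|^2u,u\ra\qquad\mbox{for all }u\in\ell^2_+ .
\end{equation}
Multiplication by $c$ is a bijection of $\ell^2_+$. Hence \eqref{hankel} says that the operator $v\mapsto(1-P)(\bar av/c)$ is a contraction on $\ell_+^2$. Its matrix is $\sH(c)$ bordered by zeros, so \eqref{hankel} is equivalent to $\|\sH(c)\|\le1$.

Let $\cW$ be the set of functions $w=|c|^2$, with $c\in\cP$, that satisfy \eqref{hankel}. It is convex. By Proposition \ref{propcov} and the description of the set $\{x:b_x=b\}$,
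\[
I_{YW}(b)=\inf_{\sigma>0}\ \sup_{w\in\cW}\Bigl\{\frac12\int\log w\,dm+\frac\sigma2\int\frac{|a|^2-w}{|b|^2}\,dm\Bigr\}.
\]
Allowing $\sigma=0$ changes nothing, because $\cW$ contains all large constants. The right-hand side is then the Lagrangian dual of a concave problem, namely the maximization of $\frac12\int\log w\,dm$ over $\cW$ under the constraint $\int(|a|^2-w)|b|^{-2}dm\ge0$. As $T_+(f)^{-1}$ is bounded below by a positive constant, \eqref{invT} shows that $t|a|^2\in\cW$ for some $t<1$. This is Slater's condition, so there is no duality gap \cite[Section 28]{Roc}. The formula of the theorem follows.

The mean of $c/b$ is $c(0)$, so that
\[
\|c/b\|^2=c(0)^2+\|c/b-c(0)\|^2 .
\]
Hence $I_{YW}(b)\le\log\|a/b\|$. If equality holds, every maximizing sequence converges to $c=\|a/b\|\,b$, and $\|\sH(c)\|\le1$ by continuity. Conversely, if this $c$ satisfies $\|\sH(c)\|\le1$, it is admissible and gives equality. It remains to note that $\sH(c)=\sH(b)/\|a/b\|$.\demend

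\section*{Appendix A: On the pinned cumulant generating function.}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{equation}{0}

Let $B_n=qP_nh$, an operator of rank at most $nd$. We have $\mu_n=[B_n\xi]/n$. Hence, for $g\in\cG$,
\begin{equation}\label{defA}
n\mu_n(g)=\la A_n\xi,\xi\ra,\qquad A_n=B_n^*gB_n .
\end{equation}
We first separate the two ends of the sample. The idea that exceptional eigenvectors live at these ends is taken from \cite{BBB}.

\begin{lem}\label{lemop}
There is a Hilbert-Schmidt operator $K$ such that
\[
E_+=P\psi+K,\qquad E_-=(1-P)\psi-K,\qquad B_n=P_n\psi+K-S^nKS^{-n}.
\]
For $g\in\cG$ and $y,y'\in\ell^2$, we have in $\ell^2$
\begin{equation}\label{locAs}
A_ns_n=E_+^*gE_+y+S^nE_-^*gE_-y'+o(1).
\end{equation}
Moreover, $\|s_n\|^2\to\|y\|^2+\|y'\|^2$ and
\begin{equation}\label{limAs}
\la A_ns_n,s_n\ra\longrightarrow[E_+y](g)+[E_-y'](g).
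\end{equation}
\end{lem}

\noindent{\bf Proof.}
For $y\in\ell^2$, the function $hy$ is integrable and so has bounded Fourier coefficients. As $(q_k)$ is summable, $E_\pm y$ is well defined as a bounded sequence. Set
\[
K=(qP-Pq)h=\sum_kq_k(S^kP-PS^k)h .
\]
Up to a sign, $S^kP-PS^k$ is $S^k$ followed by a projection on $|k|$ coordinates. The squared Hilbert-Schmidt norm of $(S^kP-PS^k)h$ is thus $|k|\int\tr f\,dm$, and the series converges in that norm. The three identities follow, since $P_n=P-S^nPS^{-n}$.

The shifts $S^{\pm n}$ tend weakly to zero and $K$ is compact. Therefore $B_n\to E_+$ and $S^{-n}B_nS^n\to E_-$ strongly, together with their adjoints. This gives \eqref{locAs}. The last two limits follow from the weak convergence of the shifts.\demend

Next comes a form of Szeg\H{o}'s limit theorem, with its usual proof. Let $w$ be a bounded matrix function. We say that a bounded sequence of operators $(M_n)$ has symbol $w$ if $M_n$ has rank $O(n)$ and $\|M_n-wP_n\|_{HS}=o(\sqrt n)$.

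\begin{lem}\label{lemszego}
Symbols are compatible with sums, products and adjoints. The sequences $P_nwP_n$, $B_n$ and $A_n$ have symbols $w$, $\psi$ and $\psi g\psi$. Suppose that $(M_n)$ is self-adjoint with symbol $w$, and that a compact interval contains the spectra of all the $M_n$ and of almost all the $w(\omega)$. If $\Phi$ is continuous on this interval and $\Phi(0)=0$, then
\[
\frac1n\tr\Phi(M_n)\longrightarrow\int\tr\Phi(w)\,dm .
\]
\end{lem}

\noindent{\bf Proof.}
We have $\|P_nw-wP_n\|_{HS}^2=2\sum_k\min(|k|,n)\|w_k\|_{HS}^2=o(n)$. Together with Lemma \ref{lemop}, this proves the first two assertions. If $(M_n)$ has symbol $w$, the Cauchy-Schwarz inequality and the bound on the rank give
\[
\tr M_n=\tr(wP_n)+o(n)=n\int\tr w\,dm+o(n).
\]
The limit therefore holds for polynomials vanishing at zero. It extends to $\Phi$ by uniform approximation, as $M_n$ has $O(n)$ nonzero eigenvalues.\demend

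The next lemma is the only place where (H1) or (H2) is used.

\begin{lem}\label{lempos}
Assume {\rm (H)} and let $g\in\cD$. There are $\ve>0$ and $L_0$ such that, for all $L\ge L_0$ and $n>2L$,
\[
1-2A_n+L\,\Pi_{n,L}\ge\ve .
\]
\end{lem}

\noindent{\bf Proof.}
Let $\rho<1/2$ be the positive part of $\esssup\lambda_{\max}(\psi g\psi)$, and let $\ve=1/2-\rho$. If the claim fails, there are sequences $L\to\infty$ and $n>2L$, and unit vectors $r=r_n$, such that
\begin{equation}\label{contra}
2\la A_nr,r\ra>\frac12+\rho+L\|\Pi_{n,L}r\|^2 .
\end{equation}
The left-hand side is bounded, so $\|\Pi_{n,L}r\|\to0$. Hence both $r$ and $S^{-n}r$ tend weakly to zero, and Lemma \ref{lemop} gives $B_nr=P_n\psi r+o(1)$.

For a continuous function $w$, the commutator $C=Pw-wP$ is a norm limit of finite rank operators, and $P_nw-wP_n=C-S^nCS^{-n}$. Thus $P_nw-wP_n$, applied to $r$ or to $\psi r$, tends to zero in norm.

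Under (H1), take $w=\psi$. Then $B_nr=\psi P_nr+o(1)$, and
\[
\la A_nr,r\ra=\la\psi g\psi P_nr,P_nr\ra+o(1)\le\rho+o(1).
\]
Under (H2), take $w=\max(g,0)^{1/2}$, so that $g\le w^2$ and $\|w\psi\|_\infty^2=\rho$. Then
\[
\la A_nr,r\ra\le\|wP_n\psi r\|^2+o(1)=\|P_nw\psi r\|^2+o(1)\le\rho+o(1).
\]
In both cases, \eqref{contra} is contradicted because $2\rho<1/2+\rho$.\demend

\noindent{\bf Proof of Lemma \ref{mainlem}.}
Let $L\ge L_0$ and $n>2L$, and set
\[
M_n=A_n-L\,\Pi_{n,L},\qquad v_n=2A_ns_n-s_n .
\]
By Lemma \ref{lempos}, $1-2M_n\ge\ve+L\,\Pi_{n,L}$. We translate the noise by $\sqrt n\,s_n$. The Cameron-Martin formula and a Gaussian integration give
\begin{align*}
\cL_{n,L}(g,y,y')&=\la A_ns_n,s_n\ra-\frac12\|s_n\|^2+\frac1n\log\E\bigl[\exp\bigl(\la M_n\xi,\xi\ra+\sqrt n\,\la v_n,\xi\ra\bigr)\bigr]\\
&=\la A_ns_n,s_n\ra-\frac12\|s_n\|^2-\frac1{2n}\log\det(1-2M_n)+\frac12\la(1-2M_n)^{-1}v_n,v_n\ra .
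\end{align*}
Fix $L$ and let $n\to\infty$. The sum of the first two terms tends to $\cH(g,y,y')$ by Lemma \ref{lemop}. The sequence $(M_n)$ has symbol $\psi g\psi$, and its spectra stay below $(1-\ve)/2$. By Lemma \ref{lemszego}, the third term tends to $\Lambda(g)$.

For the last term, \eqref{locAs} shows that $v_n=v+S^nv'+o(1)$, where $v,v'\in\ell^2$ do not depend on $L$. Since inversion reverses operator inequalities,
\[
0\le\la(1-2M_n)^{-1}v_n,v_n\ra\le\frac1L\|v_n\|^2+\frac1\ve\|(1-\Pi_{n,L})v_n\|^2 .
\]
The upper limit in $n$ of the right-hand side is at most
\[
\frac1L\bigl(\|v\|+\|v'\|\bigr)^2+\frac1\ve\bigl(\|(1-\Pi_L)v\|+\|(1-\Pi_L)v'\|\bigr)^2 ,
\]
which tends to zero as $L\to\infty$. This proves \eqref{deco}.\demend

\section*{Appendix B: On the counterexamples.}
\setcounter{section}{2}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Proof of Theorem \ref{thnonconv}.}

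Contraction through a linear map preserves convexity. Keeping only the first two coordinates, we may thus suppose that $d=2$. Let $a=1-\theta z$ and
\[
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U=I_2+\frac z2R,\qquad w=UU^*=U^*U,\qquad W=U^{-1}U^*.
\]
The function $U^{-1}$ is analytic on the closed unit disk, and $W$ is unitary on $\T$. We claim that
\[
\kappa=\sup\bigl\{|u_0|^2+|v_{-1}|^2\ :\ u\in\ell^2_+,\ v\in\ell^2_-,\ uu^*+vv^*\le w\bigr\}<2 .
\]
The constraint set is bounded, closed and convex, hence weakly compact. The supremum is therefore attained at some pair $(u,v)$. Set $\alpha=U^{-1}u$ and $\alpha'=U^{-1}zv$, so that $\alpha\alpha^*+\alpha'\alpha'^*\le I_2$. The functions $\alpha$ and $W^{-1}\alpha'=(U^*)^{-1}zv$ have modulus at most one, and their means are $u_0$ and $v_{-1}$. Hence $\kappa\le2$.

If $\kappa=2$, then $u_0$ and $v_{-1}$ are unit vectors of $\R^2$, and $\alpha=u_0$ and $\alpha'=Wv_{-1}$ almost everywhere. The constraint forces these two unit vectors to be orthogonal. By continuity, $u_0^tWv_{-1}=0$ on the whole circle. But $W=I_2$ at $z=i$, and $W=(3I_2-4R)/5$ at $z=1$. Then $u_0$ is orthogonal to both $v_{-1}$ and $Rv_{-1}$, which is impossible. The claim is proved.

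In \eqref{rateAR}, the last two terms are now $\theta^2|u_0|^2$ and $\theta^2|v_{-1}|^2$. Let $\tau=\int|a|^2\tr w\,dm$ and $\mu_t=(f+tw)\,dm$. There is a constant $C$ such that $f+tw\le(t+C)w$. Hence, as $t\to\infty$,
\[
2I(\mu_t)\ge t(\tau-\theta^2\kappa)-O(\log t).
\]
On the other hand, let $u^1$ and $u^2$ be the columns of $U$. Then $\mu_t$ is the midpoint of the measures $\mu^j_t=f\,dm+2t[u^j]$. The choice $u=\sqrt{2t}\,u^j$ and $v=0$ in \eqref{rateAR} gives $I(\mu^j_t)\le t(\|au^j\|^2-\theta^2)$, so that
\[
I(\mu^1_t)+I(\mu^2_t)\le t(\tau-2\theta^2).
\]
Since $\kappa<2$, the midpoint inequality fails for $t$ large.\demend

\subsection{Proof of Theorem \ref{thfail}.}

\begin{lem}\label{lemosc}
There are symmetric Borel sets $F,G\subset\T$ such that the sequence $\|\ind_GP_n\ind_F\|$ does not converge.
\end{lem}

\noindent{\bf Proof.}
Complexification does not change the norm, so we work in the complex space $L^2(m)$. There $P_n$ has kernel $k_n(\omega-\omega')$, where
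\[
k_n(t)=\frac{1-e^{int}}{1-e^{it}},\qquad|k_n(t)|\le\min\Bigl(n,\frac\pi{|t|}\Bigr)\quad\mbox{for }|t|\le\pi .
\]
Fix a small $\eta\in\,]0,1/10[$ and let $c=\eta/2\pi$. All the constants in $O(\eta)$ below are absolute. We shall choose integers $n_1<n_2<\cdots$ such that $\delta_j=\pi/n_j\le\eta4^{-j}$. For $j\ge1$, set
\[
F_j=2^{-j}+[0,\eta\delta_j],\qquad G_j=F_j+\delta_j,\qquad F_{-j}=-F_j,\qquad G_{-j}=-G_j .
\]
Let $F$ and $G$ be the unions of these intervals. Note that $m(F_j)=m(G_j)=c\delta_{|j|}$.

For $j\ne k$, the distance between $G_j$ and $F_k$ is at least $\frac132^{-(|j|+|k|)/2}$. Whatever $n$, the sum of the blocks $\ind_{G_j}P_n\ind_{F_k}$ with $j\ne k$ thus has Hilbert-Schmidt norm at most
\[
3\pi c\sum_{j\ne0}2^{|j|}\delta_{|j|}\le6\pi\eta c .
\]
The sum of the diagonal blocks has norm $\sup_{j\ge1}\varrho_{j,n}$, where $\varrho_{j,n}=\|\ind_{G_j}P_n\ind_{F_j}\|$.

On $G_j\times F_j$, we have $t=\omega-\omega'=\delta_j(1+O(\eta))$ and $1-e^{it}=-i\delta_j(1+O(\eta))$. For $n=n_j$, we also have $1-e^{int}=2+O(\eta)$. Testing against the indicators of $F_j$ and $G_j$ gives
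\[
\varrho_{j,n_j}\ge c\,(2-O(\eta)).
\]
For fixed $j$ and $n\to\infty$, the Riemann-Lebesgue lemma shows that the squared Hilbert-Schmidt norm of the block $j$ tends to
\[
\int_{G_j}\int_{F_j}\frac{2}{|1-e^{i(\omega-\omega')}|^2}\,dm\,dm=2c^2(1+O(\eta)).
\]
If $\eta$ is small enough, it follows that $\varrho_{j,n}\le3c/2$ for $n$ large.

Once $n_1,\ldots,n_j$ are chosen, pick $N_j>n_j$ such that $\varrho_{k,N_j}\le3c/2$ for all $k\le j$. Then pick $n_{j+1}>\pi N_j$, large enough for the condition on $\delta_{j+1}$. For $k>j$, we get $\varrho_{k,N_j}\le N_jc\delta_k\le c$. Therefore $\|\ind_GP_n\ind_F\|$ is at least $c\,(2-O(\eta))$ along $(n_j)$, and at most $c\,(3/2+O(\eta))$ along $(N_j)$.\demend

Let $h=\ind_F+\delta$ and $h'=\ind_G+\delta$, with $\delta>0$. For a), take $f=h^2$ and $g=\ind_G$. For b), take the spectral densities $h^2$ and $h'^2$. In both cases, the statistic has the law of
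\[
V_n=\frac1n\sum_{i=1}^{2n}\lambda_{n,i}\zeta_i^2 ,
\]
where the $\zeta_i$ are independent standard Gaussian variables and $|\lambda_{n,i}|\le C$. The largest coefficient $\lambda_{n,1}$ equals $\|\ind_GP_nh\|^2$ in case a), and $\frac12\|h'P_nh\|$ in case b). By Lemma \ref{lemosc}, for $\delta$ small we can find $\rho_1,\rho_2,\rho_3$ with
\[
0\le\liminf\lambda_{n,1}<\rho_1<\rho_2<\rho_3<\limsup\lambda_{n,1}.
\]
Let $x>0$. For infinitely many $n$, Markov's inequality gives
\[
\p(V_n>x)\le e^{-nx/2\rho_2}(1-\rho_1/\rho_2)^{-n}.
\]
For infinitely many other $n$,
\[
\p(V_n\ge x+1)\ge\p\bigl(\rho_3\zeta_1^2\ge n(x+1+3C)\bigr)\,\p\Bigl(\sum_{i=2}^{2n}\zeta_i^2\le3n\Bigr),
\]
and the last factor tends to one. An LDP with some rate function $I$ would therefore imply
\[
\frac x{2\rho_2}+\log\Bigl(1-\frac{\rho_1}{\rho_2}\Bigr)\le\inf_{]x,\infty[}I\le\inf_{[x+1,\infty[}I\le\frac{x+1+3C}{2\rho_3}.
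\]
This is false for $x$ large.\demend

\section*{Appendix C: Technical results.}
\setcounter{section}{3}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{The bulk rate function.}

We use the Fenchel-Moreau theorem in the following form \cite[Chapter I]{ET}. If $F:\cG^*\to[0,+\infty]$ is convex and not identically infinite, then $F^{\star\star}$ is its lower semicontinuous envelope, and $F^{\star\star\star}=F^\star$. With the notation \eqref{defE}, let
\[
J_0(\nu)=\inf\{\cE(\beta)\ :\ \beta\in\cA,\ \nu_\beta=\nu\}.
\]

\begin{lem}\label{lemJ}
The function $J$ is the lower semicontinuous envelope of $J_0$. In particular, it is infinite outside the positive functionals. Moreover, $J^\star=\Lambda$ on $\cD$. If $J^\star(g)<\infty$ and $0<t<1$, then $tg\in\cD$ and $\Lambda(tg)\le tJ^\star(g)$.
\end{lem}

\noindent{\bf Proof.}
The function $J_0$ is nonnegative. It is convex because $\cE$ is convex and $\beta\mapsto\nu_\beta$ is linear. Its transform is
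\[
J_0^\star(g)=\sup_{\beta\in\cA}\frac12\int\Bigl(d+\log\det\beta-\tr\bigl((I_d-2\psi g\psi)\beta\bigr)\Bigr)dm .
\]
If $g\in\cD$, the integrand is maximal at $\beta=(I_d-2\psi g\psi)^{-1}\in\cA$, so that $J_0^\star(g)=\Lambda(g)$.

For a general $g$, let $\chi(\omega)$ be the spectral projection of $2\psi g\psi$ on $]1,\infty[$. If $\chi\ne0$ on a set of positive measure, the choice $\beta=I_d+s\chi$ with $s\to\infty$ gives $J_0^\star(g)=+\infty$. Hence $J_0^\star(g)<\infty$ implies $tg\in\cD$ for $0<t<1$. As $J_0^\star$ is convex and vanishes at zero, we then have $\Lambda(tg)\le tJ_0^\star(g)$, and so
\[
t\bigl(\nu(g)-J_0^\star(g)\bigr)\le\nu(tg)-\Lambda(tg)\le J(\nu).
\]
Letting $t\to1$, we obtain $J_0^{\star\star}\le J$. The reverse inequality is clear. Thus $J=J_0^{\star\star}$ and $J^\star=J_0^\star$, which proves the lemma.\demend

\subsection{Merging two boundary profiles.}

The next lemma is a relative of Robinson's minimum delay property of outer functions \cite{Rob}. We use two facts on the Hardy space $H^2$, see \cite[Chapter 2]{Dur}. A nonnegative integrable function with integrable logarithm is the squared modulus of an outer function $u\in H^2$ with $u(0)>0$. If $u$ is outer, $u_1\in H^2$ and $|u_1|\le|u|$ on $\T$, then $u_1/u\in H^\infty$.

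\begin{lem}\label{lemouter}
Let $d=1$ and $y_1,y_2\in\ell_0$. There is $y\in\ell_0$ such that $\|y\|^2\le\|y_1\|^2+\|y_2\|^2$ and, almost everywhere on $\T$,
\[
|P(hy)|^2=|P(hy_1)|^2+|P(hy_2)|^2 .
\]
\end{lem}

\noindent{\bf Proof.}
Let $u_j=P(hy_j)\in H^2$. If $u_1=u_2=0$, take $y=0$. Otherwise, $|u_1|^2+|u_2|^2$ has an integrable logarithm, so it equals $|u|^2$ for an outer function $u$ with $u(0)>0$. As this modulus is even, $u$ has real coefficients. The functions $\vartheta_j=u_j/u$ belong to $H^\infty$ and satisfy $|\vartheta_1|^2+|\vartheta_2|^2=1$. Set
\[
y=\bar\vartheta_1y_1+\bar\vartheta_2y_2 .
\]
Then $y\in\ell_0$, and $|y|^2\le|y_1|^2+|y_2|^2$ pointwise by the Cauchy-Schwarz inequality. Multiplication by $\bar\vartheta_j$ preserves $\ell^2_-$, so $P(\bar\vartheta_jhy_j)=P(\bar\vartheta_ju_j)$. Consequently,
\[
P(hy)=P\bigl(\bar\vartheta_1u_1+\bar\vartheta_2u_2\bigr)=P\bigl((|\vartheta_1|^2+|\vartheta_2|^2)u\bigr)=u ,
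\]
as required.\demend

\end{document}
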